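# Knot Floer invariants under arbitrary symplectic and Lagrangian cobordisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tovstopyat-Nelip proved that the Legendrian invariants in knot Floer homology obstruct decomposable Lagrangian cobordisms in Weinstein cobordisms. We remove the hypotheses "decomposable" and "Weinstein", and we allow symplectic surfaces as well as Lagrangian ones. Non-vanishing of $\widehat t$ passes from the negative to the positive end of any such link cobordism whose components all reach the positive end. For null-homologous knots there is also an $\mathbb F[U]$-module map preserving $t^-$. No exactness or genus assumption is needed.

## 1. Introduction

Let $\mathbb F=\mathbb Z/2$. Links and surfaces are oriented, and closed contact 3-manifolds are connected and cooriented. A transverse link $T\subset(Y,\xi)$ has invariants
$$\widehat t(T)\in\widehat{HFK}(-Y,T),\qquad t^-(T)\in HFK^-(-Y,T).$$
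They agree with the LOSS invariants for knots and with the GRID invariants in $(S^3,\xi_{std})$ [BVV]. The invariants of a Legendrian link are those of its positive transverse push-off.

A *strong cobordism* from $(Y_-,\xi_-)$ to $(Y_+,\xi_+)$ is a compact connected symplectic 4-manifold $(X,\omega)$ with $\partial X=Y_+\sqcup-Y_-$, such that near $\partial X$ the form $\omega$ has a primitive restricting to positive contact forms for $\xi_\pm$. Weinstein and Liouville cobordisms are strong. We consider two kinds of compact, properly embedded surfaces in $X$.

* A *symplectic cobordism* from $T_-$ to $T_+$ is a symplectic surface, transverse to $\partial X$, with boundary $T_+\sqcup -T_-$, where $T_\pm$ are positively transverse links.
* A *Lagrangian cobordism* from $L_-$ to $L_+$ is a Lagrangian surface, tangent to the Liouville field near $\partial X$, with Legendrian boundary $L_+\sqcup-L_-$. It need not be exact.

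**In both cases we require every component of the surface to meet $Y_+$.** This holds for decomposable cobordisms and for connected cobordisms between nonempty links. A *concordance* is a cobordism whose components are annuli joining $Y_-$ to $Y_+$.

### Previous results

The implication "$\widehat t\neq0$ at the negative end $\Rightarrow\widehat t\ne0$ at the positive end" was known in the following cases.

* Lagrangian concordances of knots in symplectizations (Baldwin–Sivek [BS1, BS3]). An extension to exact cobordisms of arbitrary genus is anticipated in [BS1, §4].
* Regular Lagrangian concordances in Weinstein cobordisms (Golla–Juhász [GJ]).
* Decomposable Lagrangian cobordisms in the symplectization of $\mathbb R^3$ (Baldwin–Lidman–Wong [BLW]).
* Decomposable Lagrangian cobordisms in Weinstein cobordisms, together with a module map preserving $t^-$ (Tovstopyat-Nelip [TN, Theorems 1.1 and 7.3]).
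* Ascending surfaces with positive critical points in Weinstein cobordisms, where the link cobordism maps preserve $\widehat t$ and $t^-$ (Juhász–Miller–Zemke [JMZ]).

In positive genus, and for $t^-$ in any genus, all the results I know require the surface to be compatible with a Weinstein structure. Non-regular and non-decomposable Lagrangian cobordisms do exist [DG, Gu].

### New results

**Theorem A.** *Let $X$ be any strong cobordism from $(Y_-,\xi_-)$ to $(Y_+,\xi_+)$, and let $S\subset X$ be any symplectic cobordism between nonempty transverse links $T_-$ and $T_+$.*

1. *If $\widehat t(T_-)\neq0$, then $\widehat t(T_+)\ne0$.*
2. *If $T_\pm$ are null-homologous knots, there is a homogeneous $\mathbb F[U]$-module homomorphism*
$$f\colon HFK^-(-Y_+,T_+)\to HFK^-(-Y_-,T_-)\quad\text{with}\quad f(t^-(T_+))=t^-(T_-).$$

**Theorem B.** *The same conclusions hold for any Lagrangian cobordism between nonempty Legendrian links in any strong cobordism.*

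**Corollary C.** *Suppose that, in some strong filling, a nonempty transverse link bounds a symplectic surface, or a nonempty Legendrian link bounds a Lagrangian surface. Then $\widehat t\neq0$. If the link is a null-homologous knot, then $t^-$ generates a free direct summand of $HFK^-$.*

The obstruction is effective in every genus. For each $g\geq0$, [BLW, Theorem 1.6] gives Legendrian knots $L_\pm\subset\mathbb R^3$ with $\widehat t(L_-)\ne0$ and $\widehat t(L_+)=0$, for which smooth topology and the classical invariants permit a genus $g$ cobordism. That paper excludes decomposable cobordisms from $L_-$ to $L_+$. Theorem B excludes all Lagrangian cobordisms, and Theorem A excludes all symplectic cobordisms between the push-offs.

Part (1) has no homological hypothesis. Part (2) is proved only for null-homologous knots, the setting of [LOSS] and [EVZ]. I do not claim that $f$ is canonical, or that it equals a link cobordism map.

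### Method

We first absorb the topology of $S$ into the page of an open book for the negative end, which leaves a concordance (§4). Next we glue a sutured closure in along the concordance (§5). This idea is due to Baldwin and Sivek [BS1]; we adapt it to the non-exact symplectic setting. Part (1) follows in §6.

That argument only compares vanishing of invariants. In §7 we recover the module map by applying it to connected sums with cables of the figure-eight knot in overtwisted spheres.

## 2. Results used

Write $c^+(\xi)\in HF^+(-Y;\mathbb F)$ for the contact class and $EH$ for the sutured contact class of [HKM]. For a Legendrian link $L$, let $EH(L)$ be the class of the complement of a standard neighborhood of $L$.

**(F1)** If there is a strong cobordism from $(Y_-,\xi_-)$ to $(Y_+,\xi_+)$ and $c^+(\xi_-)\ne0$, then $c^+(\xi_+)\neq0$. This is Echeverria's naturality theorem in monopole Floer homology [Ech, Theorem 1], combined with the isomorphisms of Taubes and Colin–Ghiggini–Honda, which identify the contact classes (see [BS3, Theorem 1.1]).

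**(F2)** If $c^+(\xi)\neq0$, then $EH(M)\ne0$ for every compact connected codimension zero submanifold $M$ with nonempty convex boundary [HKM, Theorem 4.5].

**(F3)** Let $(M,\Gamma,\xi)$ be a sutured contact manifold. Take a connected surface $F$ of large genus with $\partial F\cong\Gamma$, and curves $c,\eta\subset F$ meeting once. Glue $F\times[-1,1]$ to $M$ along the sutures. Then identify the two boundary components of the result by any orientation-reversing diffeomorphism taking $c\times\{1\}$ to $c\times\{-1\}$.

Baldwin and Sivek construct a contact structure $\bar\xi$ on this closed manifold which contains a copy of $(M,\xi)$, shrunk by an invariant collar. If $EH(M)\neq0$, then $c^+(\bar\xi;\Gamma_\eta)\ne0$, where $\Gamma_\eta$ denotes Novikov coefficients twisted by $\eta$. See [BS3, Theorems 1.1 and 1.3, §2.1]; independence of the closure is proved in [BS2]. Contact $(+1)$-surgery away from $\eta$ induces a map preserving the twisted contact class [BS3, Theorem 2.7].

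**(F4)** For a null-homologous Legendrian knot $L$, we have $t^-(L)\neq0$ if and only if $EH\ne0$ for every iterated negative stabilization of $L$. Indeed, $t^-(L)$ is the direct limit of these classes [EVZ, Theorems 1.1 and 1.5].

**(F5)** For null-homologous knots, $CFK^-$ of a connected sum is the tensor product over $\mathbb F[U]$ of the complexes of the summands, and $t^-$ corresponds to $t^-\otimes t^-$. Positive Legendrian stabilization multiplies $t^-$ by $U$ [LOSS, §7].

**(F6)** If a knot $B$ is the binding of a genus $g$ open book, then $\widehat t(B)\neq0$ in the supported contact structure [V]. Hence $t^-(B)\notin U\cdot HFK^-$. The Alexander grading of $t^-(B)$ is $(sl(B)+1)/2=g$ [OSt].

**(F7)** A multicurve $K$ in a page $\Sigma$ is *boundary compatible* if its components can be joined to $\partial\Sigma$ by disjoint arcs in its complement, across which they are oriented parallel to $\partial\Sigma$. It then determines a transverse link $T(K)$. This is the closed braid obtained by composing the monodromy with one point-push along each component of $K$. We use the following facts from [TN].

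* (a) Every transverse link is a union of binding components of a supporting open book. If $K$ is parallel to such a union, then $T(K)$ is that union. (See the proof of Proposition 3.6, and [BEV].)
* (b) Suppose $K'$ is boundary compatible and $K'\sqcup-K$ bounds a subsurface of the page, each component of which meets both $K$ and $K'$. Then $\widehat t(T(K))\ne0$ implies $\widehat t(T(K'))\neq0$. (Theorem 5.1.)
* (c) If $T_i\subset Y_i$ have $\widehat t(T_i)\ne0$ for $i=1,2$, then $T_1\sqcup T_2\subset Y_1\#Y_2$ has $\widehat t\neq0$. (Lemma 4.11.)

## 3. Normal forms

Theorem B follows from Theorem A and the next lemma. The perturbation goes back to Eliashberg; compare [CGHS, Lemma 4.1].

**Lemma 3.1.** *A Lagrangian cobordism $\Lambda$ can be perturbed to a symplectic cobordism between the positive transverse push-offs of its ends.*

*Proof.* Near a component of $\partial\Lambda$, choose coordinates with $\omega=d(\sigma(dz-y\,dx))$, $\Lambda=\{y=z=0\}$ and $\partial X=\{\sigma=1\}$. Setting $p_\sigma=-z$ and $p_x=-\sigma y$ identifies this region with a neighborhood of the zero section in the cotangent bundle of a collar of $\partial\Lambda$. The Weinstein neighborhood theorem extends this identification over $\Lambda$.

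Choose a 1-form $\beta$ on $\Lambda$ with $d\beta>0$ and with $\beta=C\sigma\,dx$ near each boundary component, for constants $C>0$. The only obstruction is Stokes' formula on each component of $\Lambda$. It can be satisfied by taking the constants at the positive boundary large.

For small $\epsilon>0$ the graph of $\epsilon\beta$ is symplectic. Its boundary components $\{z=0,\ y=-\epsilon C\}$ are the positive push-offs. ∎

Now let $S$ be a symplectic cobordism. We may assume that $S$ is tangent to the Liouville field near $\partial X$. To see this, write $\omega=d(e^t\alpha)$ and $S=\{(t,\gamma_t(\theta))\}$ in a thin collar, so that
$$\alpha(\partial_\theta\gamma)>0,\qquad \alpha(\partial_\theta\gamma)+d\alpha(\partial_t\gamma,\partial_\theta\gamma)>0 .$$
Replace $\gamma_t$ by $\gamma_{\chi(t)}$, where $0\le\chi'\le1$, $\chi$ is constant near the boundary, and $\chi(t)=t$ further inside. By convexity the surface remains symplectic, and its boundary changes by a transverse isotopy.

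Attaching the halves of the symplectizations now gives completions $\widehat S\subset\widehat X$.

*Standard coordinates* along a transverse link are coordinates $(\theta,\sqrt{2\rho}\,e^{i\varphi})\in S^1\times\mathbb C$ near each component in which $\xi=\ker(d\theta+\rho\,d\varphi)$. Over such a neighborhood the symplectization has coordinates $(s,\theta,\sqrt{2u}\,e^{i\varphi})$, with $s>0$ and $u=s\rho$, and its Liouville form is
$$s\,d\theta+u\,d\varphi .$$
For $m\in\mathbb Z$, the substitution $(s,\varphi)\mapsto(s-mu,\varphi+m\theta)$ preserves this form and gives new standard coordinates. We call this *reframing*.

**Lemma 3.2.** *Fix standard coordinates along $T_\pm$. After reframing along $T_+$, a neighborhood of $\widehat S$ is symplectomorphic to a neighborhood of $\widehat S\times0$ in $(\widehat S\times\mathbb C,\ \omega|_{\widehat S}+du\wedge d\varphi)$. Outside a compact set, the symplectomorphism is given by the coordinates above.*

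*Proof.* The coordinates trivialize the symplectic normal bundle over the ends. The obstruction to extending this trivialization is one integer for each component of $S$. Each component meets $Y_+$, so reframing removes the obstruction. Now apply the relative symplectic neighborhood theorem. ∎

## 4. Reduction to a concordance

In this section every component of $S$ meets both $Y_-$ and $Y_+$. By (F7a), choose an open book $(\Sigma,\psi)$ supporting $\xi_-$ with $T_-\subset\partial\Sigma$. Put
$$\Sigma'=\Sigma\cup_{T_-}S,\qquad\psi'=\psi\cup\mathrm{id}_S.$$
Let $(Y',\xi')$ be the contact manifold supported by $(\Sigma',\psi')$. Let $T'$ be the part of its binding given by the positive boundary of $S$.

**Proposition 4.1.** *There is a strong cobordism from $(Y',\xi')$ to $(Y_+,\xi_+)$ containing a symplectic concordance from $T'$ to $T_+$.*

*Proof.* By the Thurston–Winkelnkemper construction and Giroux's uniqueness theorem, we may take a contact form $\alpha$ for $\xi_-$, adapted to the open book, such that near $T_-$
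$$\alpha=(a-r)\,d\theta+r\,d\varphi .$$
Here $a>0$ is constant, $\sqrt{2r}$ is the radial coordinate, and $\varphi$ is the open book fibration. Then $\rho=r/(a-r)$ gives standard coordinates, to which we apply Lemma 3.2.

Scale $\alpha$, and with it $a$ and $r$, so that its graph $Y_0$ in the symplectization lies far down the negative end of $\widehat X$. Near $\widehat S$ we have $Y_0=\{s+u=a\}$. In this proof $s$ always denotes the coordinate on the negative end.

Let $S_0\subset\widehat S$ be the compact surface obtained by deleting $\{s<a-2\delta\}$, the positive end, and a thin collar of $T_+$ in $S$. Write $\partial_+S_0$ for its upper boundary. For small $\delta>0$, the tube $S_0\times\{u\le2\delta\}$ is embedded below $Y_+$, and it meets $Y_0$ exactly in the solid tori $\{r\le 2\delta\}$.

Choose a primitive $\beta$ of $\omega|_{\widehat S}$ near $S_0$ which equals $s\,d\theta$ near $\{s\le a\}$ and is positive on $\partial_+S_0$. This is possible because every component of $S_0$ meets $\partial_+S_0$, so the positive periods along $\partial_+S_0$ can be chosen to satisfy Stokes' formula. The Liouville field $Z$ of $\beta$ points outward along $\partial_+S_0$.

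Choose a smooth function $h\colon S_0\to[0,2\delta]$ as follows.

* On $\{s\le a\}$ it is a non-increasing function of $s$ with $h\geq a-s$. It equals $a-s$ for $s\le a-\delta$ and equals $\delta/2$ near $s=a$.
* On the rest of $S_0$ it equals $\delta/2$, except in a collar of $\partial_+S_0$. There it decreases along the flow of $Z$ and vanishes transversely on $\partial_+S_0$.

Then
$$h-dh(Z)>0\quad\text{on }S_0.\tag{1}$$

Replace the solid tori $\{r\le2\delta\}\subset Y_0$ by the hypersurface $\{u=h\}$ in the tube. The result is a smooth closed embedded hypersurface $Y_1$.

The primitive $\beta+u\,d\varphi$ on the tube agrees near $Y_0$ with the Liouville form of the negative end. Its Liouville field is $Z+u\partial_u$. Along $\{u=h\}$ we have
$$d(u-h)(Z+u\partial_u)=h-dh(Z),$$
which is positive by (1). Hence the region $X'$ between $Y_1$ and $Y_+$ is a strong cobordism. Moreover, $\widehat S\cap X'$ is a symplectic concordance from $\partial_+S_0$ to $T_+$.

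It remains to identify $Y_1$. The angle $\varphi$ extends the open book fibration over $\{u=h\}$. This piece is $S_0\times S^1$ with the circles over $\partial_+S_0$ collapsed. So the new page is $\Sigma'$ and the new monodromy is $\psi'$. On the new part of a page, $\omega$ restricts to $d\beta>0$. On the new binding, the contact form restricts to $\beta>0$. Thus this open book supports the contact structure on $Y_1$, and $(Y_1,\partial_+S_0)\cong(Y',T')$. ∎

**Lemma 4.2.**

1. *If $\widehat t(T_-)\ne0$, then $\widehat t(T')\neq0$.*
2. *If $T_\pm$ are knots and $T_-$ is null-homologous, then $T'$ is null-homologous, and there is a homogeneous $\mathbb F[U]$-module map $HFK^-(-Y',T')\to HFK^-(-Y_-,T_-)$ sending $t^-(T')$ to $t^-(T_-)$.*

*Proof.* (1) Let $K\subset\Sigma$ be parallel to $T_-$, and let $K'\subset\Sigma'$ be parallel to $T'$. They cobound a copy of $S$ in $\Sigma'$. By (F7a,b), it suffices to show that $\widehat t(T(K))$ remains nonzero when $K$ is regarded as lying in $(\Sigma',\psi')$.

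The surface $\Sigma'$ is obtained from $\Sigma$ by attaching 1-handles, and the pointed monodromy extends over them by the identity. Add the cocores of the handles to a basis of arcs. For each handle, the Heegaard diagram of [BVV] acquires a tube whose feet lie in regions containing $w$-basepoints. The tube carries two isotopic curves, which meet twice and bound two cancelling bigons.

So for each handle the complex is tensored with $\mathbb F^2$ with zero differential, and the distinguished generator is tensored with a basis vector. Its homology class therefore remains nonzero.

(2) Let $g$ be the genus of $S$. Then $\Sigma'$ is the boundary sum, along $T_-$, of $\Sigma$ and a genus $g$ surface with one boundary component. Hence $T'$ is the transverse connected sum $T_-\#B$, where $B\subset\#^{2g}(S^1\times S^2)$ is the binding of the open book with identity monodromy. In particular $T'$ is null-homologous.

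The knot $B$ is the genus $g$ Borromean knot. Its group $\widehat{HFK}$ has dimension $2^{2g}$ [OSz, §9], which equals the dimension of $\widehat{HF}$ of the ambient manifold. So $HFK^-$ of $B$ is free.

In a homogeneous basis, the nonzero coordinates of $t^-(B)$ are powers of $U$. By (F6), one of them equals $1$. Let $\pi$ be that coordinate function. By (F5), $\mathrm{id}\otimes\pi$ is the required map. ∎

## 5. Cutting and pasting along a concordance

In this section $S$ is a symplectic concordance with $n$ components, and the coordinates along $T_\pm$ are as in Lemma 3.2.

By Moser's argument, identify the $i$-th component of $\widehat S$ with $((0,\infty)\times S^1,ds\wedge d\theta)$ in such a way that $(s,\theta)$ are the given coordinates on the negative end, and $(s-c_i,\theta)$ are the given coordinates on the positive end. The constant $c_i\in\mathbb R$ is determined by the area of the component. Near this component, the Liouville forms of the two ends are
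$$\lambda_-=s\,d\theta+u\,d\varphi,\qquad\lambda_+=(s-c_i)\,d\theta+u\,d\varphi.\tag{2}$$
Fix $\varepsilon>0$ so small that the cones $\{u\le2\varepsilon s\}$ lie in the neighborhood of Lemma 3.2. The coordinates identify the neighborhoods $\{\rho\le\varepsilon\}$ of $T_-$ and of $T_+$ with a single contact manifold $N$.

A *plug* is a compact contact 3-manifold $V$, without closed components, with a boundary collar identified with that of $N$. Write
$$Y_\pm[V]=(Y_\pm\smallsetminus\operatorname{int}N)\cup V.$$
Let $\mu_1,\dots,\mu_n\subset\partial V$ be the meridians of $N$.

**Proposition 5.1.** *If every $\mu_i$ vanishes in $H_1(V;\mathbb R)$, there is a strong cobordism from $Y_-[V]$ to $Y_+[V]$.*

*Proof.* Choose a contact form $\alpha_V$ on $V$ equal to $d\theta+\rho\,d\varphi$ near $\partial V$. Remove the cones $\{u<\varepsilon s\}$ from $\widehat X$, and glue in $((0,\infty)\times V,\ d(s\alpha_V))$ using $u=s\rho$. This gives a symplectic manifold whose negative end is that of the symplectization of $Y_-[V]$. We must find a convex hypersurface near the positive end.

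The kernel of $H_1(\partial V;\mathbb R)\to H_1(V;\mathbb R)$ has dimension $n$, so it is spanned by the $\mu_i$. Since $d\theta$ vanishes on these, there is a closed 1-form $\nu$ on $V$ equal to $c_i\,d\theta$ near the $i$-th boundary torus. By (2), the primitives $\lambda_+$ and $s\alpha_V-\nu$ fit together along the positive end.

Choose a function $\kappa$ on $V$ equal to $c_i$ near the $i$-th torus. Choose a contact form $\alpha_+$ on $Y_+$ equal to $d\theta+\rho_+d\varphi$ in the standard coordinates along $T_+$.

For large $b$, take the graph of $b\alpha_+$ outside the cones. Near the $i$-th cone it is $\{s=b+c_i\}$, so we can continue it over $V$ as $\{s=b+\kappa\}$. Put $\tau=1/b$. On this closed hypersurface, the primitive divided by $b$ restricts to
$$\alpha_+\ \text{ on }\ Y_+\smallsetminus\bigcup_i\{\rho_+<(1+\tau c_i)\varepsilon\},\qquad \alpha_V+\tau(\kappa\alpha_V-\nu)\ \text{ on }V.$$
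The two pieces are glued by $\rho_+=(1+\tau c_i)\rho$.

These formulas define a smooth family of closed manifolds with 1-forms, including at $\tau=0$, where they give the contact manifold $Y_+[V]$. For small $\tau$ the form is therefore a positive contact form, so the Liouville field points outward along the hypersurface. By Gray's theorem the hypersurface is contactomorphic to $Y_+[V]$. ∎

To combine this with (F1), we need closures with untwisted coefficients and prescribed homology.

**Lemma 5.2.** *Let $M$ be the complement of a standard neighborhood of a Legendrian link in a closed contact manifold, and suppose $EH(M)\neq0$. Let $\mathcal C$ be either the set of meridians or the set of contact longitudes of the link. Then $M$ embeds in a closed contact manifold $M\cup D$ such that $c^+(M\cup D)\ne0$ over $\mathbb F$ and every curve of $\mathcal C$ is null-homologous in $D$.*

*Proof.* We use (F3). Fix a one-holed torus $F_0\subset\operatorname{int}F$ containing $c$ and $\eta$. The sutures divide each torus of $\partial M$ into two annuli $R_\pm$. We form the closure using identifications $R_+\to R_-$ and a diffeomorphism $g$ of $F$ which is the identity on $F_0$ and near $\partial F$.

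The closure has the form $M\cup D_0$. The piece $D_0$ contains the mapping torus of $g$, and hence contains $F_0\times S^1$. We first choose the gluing so that the curves of $\mathcal C$ are null-homologous in $D_0\smallsetminus(F_0\times S^1)$.

*Meridians.* Take $g=\mathrm{id}$. A meridian $m$ crosses each suture on its torus once. Choose the identification $R_+\to R_-$ to carry $m\cap R_+$ to $m\cap R_-$. Let $e\subset F\smallsetminus F_0$ be an arc joining the two points where $m$ crosses the sutures. The rectangle $e\times[-1,1]$ gives a homology from $m$ to the difference of the two closed curves $(m\cap R_\pm)\cup(e\times\{\pm1\})$. The gluing identifies these two curves.

*Contact longitudes.* These are parallel to components of $\partial F$. For each component $d$ of $\partial F$, choose a genus one subsurface $G_d\subset F\smallsetminus F_0$ with two boundary components, one of which is $d$. Take these subsurfaces to be disjoint. In $G_d$ choose disjoint nonseparating curves $y,y'$ which cobound a pair of pants with $d$, and a curve $x$ meeting each of them once. Let $g$ restrict on $G_d$ to the product of Dehn twists $\tau_y\tau_{y'}^{-1}$. Then $g_*[x]-[x]=\pm[d]$, so $d$ is null-homologous in the mapping torus of $g|_{G_d}$.

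In either case, (F3) gives $c^+(M\cup D_0;\Gamma_\eta)\ne0$. We now remove the twisting.

Let $K\subset F_0\times S^1$ be a Legendrian knot isotopic to $\eta$ and disjoint from it. Let $D$ be the result of Legendrian surgery on $K\subset D_0$. The curves of $\mathcal C$ remain null-homologous in $D$. The surgery is undone by a contact $(+1)$-surgery away from $\eta$, so (F3) gives
$$c^+(M\cup D;\Gamma_\eta)\neq0 .$$

The torus $c\times S^1$ meets $K$ algebraically once, so the meridian of $K$ is null-homologous in $D_0\smallsetminus K$. Therefore $\eta$ is homologous in $D_0\smallsetminus K$ to the surgery longitude, and $[\eta]=0$ in $H_1(D)$.

It follows that the $\eta$-weight of a Whitney disk depends only on its endpoints. Rescaling generators thus identifies the twisted complex with the untwisted complex tensored with the Novikov field. In an open book diagram the contact class is represented by a single generator, so it is only multiplied by a unit. Hence $c^+(M\cup D)\neq0$ over $\mathbb F$. ∎

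**Proposition 5.3.** *Let $V$ be a plug and $L\subset\operatorname{int}V$ a Legendrian link. Suppose that one of the following holds.*

* *(m) Each $\mu_i$ is homologous in $V\smallsetminus L$ to a meridian of a component of $L$.*
* *(ℓ) Each $\mu_i$ is homologous in $V\smallsetminus L$ to a contact longitude of a component of $L$.*

*If $EH(L\subset Y_-[V])\ne0$, then $EH(L\subset Y_+[V])\neq0$.*

*Proof.* Remove a standard neighborhood of $L$ from $V$ and from $Y_\pm[V]$, obtaining $V^\circ$ and $M_\pm$. Apply Lemma 5.2 to $M_-$ with the appropriate $\mathcal C$.

Then $W=V^\circ\cup D$ is a plug in which all the $\mu_i$ are null-homologous, and $Y_\pm[W]=M_\pm\cup D$. Since $c^+(Y_-[W])\ne0$, Proposition 5.1 and (F1) give $c^+(M_+\cup D)\ne0$. By (F2), $EH(M_+)\neq0$. ∎

## 6. Proof of Theorem A(1)

We express $\widehat t$ as an $EH$ class. The following is a version for arbitrary links of a theorem of Stipsicz and Vértesi [SV].

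For $k\in\mathbb Z$, consider the interval of rays in the $(s,u)$-plane running clockwise from $(1,\varepsilon)$ through $(1,0)$ to $(k,-1)$. Give its product with the $(\theta,\varphi)$-torus the contact structure $\ker(s\,d\theta+u\,d\varphi)$. On the last torus, collapse the leaves of the characteristic foliation, which have direction $\partial_\theta+k\partial_\varphi$. The result is a contact solid torus. It contains the Legendrian circle $\{u=0,\ \theta=0\}$.

For $\mathbf k\in\mathbb Z^n$, the union of $n$ such solid tori is a plug $V_{\mathbf k}$ containing a Legendrian link $L_{\mathbf k}$. Inserting this plug is inadmissible transverse surgery, and the result does not depend on $\varepsilon$.

Call standard coordinates along an $n$-component link $T\subset Y$ *good* if, for every $\mathbf k$,
$$\widehat t(T)\neq0\iff EH(L_{\mathbf k}\subset Y[V_{\mathbf k}])\neq0 .$$

**Lemma 6.1.** *Good coordinates exist, and they remain good after reframing.*

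*Proof.* Reframing by $m$ fixes the circle $\{u=0,\ \theta=0\}$ and sends the ray $(k,-1)$ to $(k+m,-1)$. This proves the second assertion.

By (F7a), we may braid $T$ about a supporting open book so that each component meets the page $\Sigma$ in a single point $p_i$. Represent the pointed monodromy by a diffeomorphism $\psi$ equal to the identity on small disks about the $p_i$.

The Thurston–Winkelnkemper construction gives a contact form $d\theta+\beta_\theta$ on the mapping torus, where now $\theta$ is the fibration. We can arrange that $\beta_\theta=\rho\,d\varphi$ on the disks. The pointed monodromy determines $(Y,\xi,T)$ up to contactomorphism [BVV], so this gives standard coordinates along $T$. We claim they are good.

Extend the contact form over each solid torus of $V_{\mathbf k}$ as $s\,d\theta+u\,d\varphi$ along a path in the $(s,u)$-plane. Choose the path to start along $s=1$, to be transverse to the rays, and to have $u$ strictly decreasing. Then $\theta$ extends to an open book supporting $Y[V_{\mathbf k}]$, with the collapsed tori as additional binding components.

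The new page $\Sigma^\circ$ is $\Sigma$ with each $p_i$ replaced by a boundary circle. The new monodromy is $\psi$ composed with twists about those circles. The link $L_{\mathbf k}$ lies on a page, parallel to those circles.

Choose a basis of arcs $\{a_j\}$ for $\Sigma\smallsetminus\{p_i\}$ avoiding the disks. These arcs cut $\Sigma^\circ$ into annuli whose cores are the components of $L_{\mathbf k}$. So the disks $a_j\times I$ cut one of the two handlebodies $\Sigma^\circ\times I$ of the open book into a standard neighborhood of $L_{\mathbf k}$. As in [HKM, SV], the complement of $L_{\mathbf k}$ therefore has a partial open book with page $\Sigma^\circ$, basis $\{a_j\}$, and partial monodromy the restriction of $\psi$ to a neighborhood of $\bigcup a_j$.

The sutured Heegaard diagram of this partial open book is the diagram defining $\widehat t(T)$ in [BVV], with a disk removed around each basepoint. The curves and the distinguished generator are the same. There is one pair of basepoints for each component of $T$, so the hat differential avoids all basepoints. The two complexes and their distinguished classes thus coincide. ∎

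*Proof of Theorem A(1).* Suppose first that some component of $S$ misses $Y_-$. Remove a small Darboux ball about a point of that component, in which $S$ is a complex line. This creates a concave boundary $(S^3,\xi_{std})$ meeting $S$ in the standard transverse unknot $O$.

Join this sphere to $Y_-$ by an arc disjoint from $S$. Arcs are isotropic, so the union of the concave boundary and the arc has an arbitrarily thin neighborhood which is a Weinstein 1-handle cobordism. Delete this neighborhood. The negative end becomes $T_-\sqcup O\subset Y_-\#S^3$, and its invariant $\widehat t$ is nonzero by (F7c).

We may therefore assume that every component of $S$ meets $Y_-$. By Proposition 4.1 and Lemma 4.2(1), we may then assume that $S$ is a concordance.

Choose good coordinates along $T_\pm$. They remain good after the reframing in Lemma 3.2. The annulus $\{\theta=0,\ u\ge0\}$ in the $i$-th component of $V_{\mathbf 0}$ joins $\mu_i$ to a component of $L_{\mathbf 0}$, and it is tangent to the contact planes along that component. So $(V_{\mathbf 0},L_{\mathbf 0})$ satisfies (ℓ). Proposition 5.3 gives
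$$\widehat t(T_-)\ne0\ \Rightarrow\ EH(L_{\mathbf 0}\subset Y_-[V_{\mathbf 0}])\ne0\ \Rightarrow\ EH(L_{\mathbf 0}\subset Y_+[V_{\mathbf 0}])\ne0\ \Rightarrow\ \widehat t(T_+)\neq0 .\qquad∎$$

## 7. Proof of Theorem A(2)

### Test knots

**Lemma 7.1.** *For each $p\ge1$ there is a Legendrian knot $J_p$, in some contact structure on $S^3$, such that $t^-(J_p)$ generates a direct summand of $HFK^-(-S^3,J_p)$ isomorphic to $\mathbb F[U]/U^p$.*

*Proof.* Let $B_p$ be the $(p,1)$-cable of the figure-eight knot. It is fibered of genus $p$. We first show that $CFK^-(S^3,B_p)$ has, up to homotopy equivalence, a direct summand with two generators $\mathbf x,\mathbf y$ and
$$\partial\mathbf y=U^p\mathbf x,\qquad A(\mathbf y)=-p,\quad A(\mathbf x)=0.\tag{3}$$

The complex of the figure-eight knot is the sum of a single generator and a square. The square has generators $v,w,y,x$ in Alexander gradings $0,1,-1,0$. Its horizontal arrows are $v\to w$ and $y\to x$, and its vertical arrows are $v\to y$ and $w\to x$. All have length one. This gives (3) for $p=1$.

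For $p\ge2$ we use the bordered pairing theorem and the description of knot complements in [LOT, Chapter 11]. The square gives a bounded direct summand of $\widehat{CFD}$ of the 0-framed complement, with exactly the following arrows:
$$v\xrightarrow{\rho_3}\bullet\xrightarrow{\rho_2}w,\qquad y\xrightarrow{\rho_3}\bullet\xrightarrow{\rho_2}x,\qquad v\xrightarrow{\rho_1}\bullet\xleftarrow{\rho_{123}}y,\qquad w\xrightarrow{\rho_1}\bullet\xleftarrow{\rho_{123}}x .$$

The module $CFA^-$ of the $(p,1)$ pattern is computed in [Pet]. It has a single generator $e$ in the idempotent pairing with $v,w,x,y$. The only operations whose output is a multiple of $e$ are
$$m(e,\rho_3,\underbrace{\rho_{23},\dots,\rho_{23}}_{j},\rho_2)=U^{p(j+1)}e,\qquad j\ge0 .$$
Every other nontrivial operation with input $e$ has last algebra input $\rho_1$.

No directed path starting at $x$ or $y$ contains an arrow labelled $\rho_1$. Hence $\mathbf y=e\otimes y$ and $\mathbf x=e\otimes x$ span a direct summand of the box tensor product, with $\partial\mathbf y=U^p\mathbf x$.

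By [Lev, Proposition 2.2], $A(e\otimes z)=pA(z)+C$ for a constant $C$ independent of the companion knot. Taking the unknot as companion gives $C=0$. This proves (3).

Dualizing (3), we see that $HFK^-(-S^3,B_p)$ has a summand $\mathbb F[U]/U^p$ whose generator lies in Alexander grading $p$. Since $B_p$ is fibered of genus $p$, this generator is the only nonzero element in that grading.

Give $S^3$ the contact structure supported by the open book with binding $B_p$. By (F6), $t^-(B_p)$ is nonzero and has Alexander grading $p$, so it equals this generator. Let $J_p$ be a Legendrian approximation of $B_p$. ∎

Let $J_{a,p}$ be the $a$-fold positive stabilization of $J_p$. For every null-homologous Legendrian knot $L\subset Y$, we claim that
$$t^-(L\#J_{a,p})\neq0\iff U^a\,t^-(L)\notin U^p\,HFK^-(-Y,L).\tag{4}$$
For free complexes over a principal ideal domain, the Künneth map from the tensor product of the homologies is injective. So by (F5), the left side says that $t^-(L)\otimes U^at^-(J_p)\ne0$. By Lemma 7.1, this element is $U^at^-(L)\otimes1$ in the direct summand $HFK^-(-Y,L)\otimes\mathbb F[U]/U^p$. This proves (4).

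### From divisibility to a homomorphism

The next lemma is a graded form of the classical height criterion for modules over a principal ideal domain.

**Lemma 7.2.** *Let $P,Q$ be finitely generated graded $\mathbb F[U]$-modules, with $U$ of degree $-1$, and let $x\in P$ and $y\in Q$ be homogeneous. Suppose that for all $a\ge0$ and $p\geq1$,*
$$U^ay\notin U^pQ\ \Longrightarrow\ U^ax\notin U^pP .$$
*Then there is a homogeneous homomorphism $f\colon P\to Q$ with $f(x)=y$.*

*Proof.* Decompose $P$ into cyclic summands $\mathbb F[U]/U^{b_i}$ with homogeneous generators $e_i$, where $b_i=\infty$ denotes a free summand. Write $x=\sum_{i\in I}U^{a_i}e_i$ with $a_i<b_i$. Then $U^ax\notin U^pP$ if and only if
$$a+a_i<\min(p,b_i)\quad\text{for some }i\in I.$$

The hypothesis passes to the projection of $y$ onto each cyclic summand of $Q$, and we can construct $f$ one summand at a time. So assume that $Q=\mathbb F[U]/U^d$ with generator $e$, and that $y=U^ce$ with $c<d\le\infty$.

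If $d<\infty$, take $a=d-c-1$ and $p=d$. We obtain $i\in I$ with $a_i\le c$ and $b_i+c-a_i\ge d$.

If $d=\infty$, take $a$ larger than every finite $b_i$, and $p=a+c+1$. We obtain $i\in I$ with $a_i\le c$ and $b_i=\infty$.

In both cases, set $f(e_i)=U^{c-a_i}e$ and $f(e_j)=0$ for $j\neq i$. This map is well defined, has degree $\deg y-\deg x$, and sends $x$ to $y$. ∎

*Proof of Theorem A(2).* Since $T_+$ is a knot, $S$ is connected. By Proposition 4.1 and Lemma 4.2(2), we may assume that $S$ is a concordance between null-homologous knots. Take the solid torus $N$ of §5, and let $L_0\subset\operatorname{int}N$ be a Legendrian approximation of its core. Its copies $L_\pm\subset Y_\pm$ are Legendrian approximations of $T_\pm$.

Suppose that $U^at^-(T_-)\notin U^pHFK^-(-Y_-,T_-)$. Form the Legendrian connected sum inside $N$:
$$L_0\#J_{a,p}\subset V=N\#S^3 .$$
Let $L^{(j)}$ be the $j$-fold negative stabilization of this knot. It has winding number one in the solid torus $V$, so $(V,L^{(j)})$ satisfies condition (m). In $Y_\pm[V]$ it is the $j$-fold negative stabilization of $L_\pm\#J_{a,p}$.

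By (4), $t^-(L_-\#J_{a,p})\ne0$. By (F4), $EH(L^{(j)}\subset Y_-[V])\neq0$ for every $j$. Proposition 5.3 then gives $EH(L^{(j)}\subset Y_+[V])\neq0$ for every $j$. Applying (F4) and (4) at the positive end, we conclude that
$$U^at^-(T_+)\notin U^pHFK^-(-Y_+,T_+).$$

After choosing Seifert surfaces, both modules are finitely generated and Alexander graded, and both invariants are homogeneous. Lemma 7.2, with $x=t^-(T_+)$ and $y=t^-(T_-)$, provides $f$. ∎

*Proof of Corollary C.* Discard any closed components of the surface. In the Lagrangian case, apply Lemma 3.1. Remove a small Darboux ball centered on the surface, in which the surface is a complex line. This gives a symplectic cobordism whose negative end is the standard unknot in $(S^3,\xi_{std})$. For that unknot, $\widehat t\ne0$ and $t^-=1\in\mathbb F[U]$.

Theorem A(1) gives the first assertion. Theorem A(2) gives a homomorphism to $\mathbb F[U]$ sending $t^-$ to $1$, which splits off the submodule generated by $t^-$. ∎

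## References

[BEV] K. Baker, J. Etnyre, J. Van Horn-Morris, *Cabling, contact structures and mapping class monoids*, J. Differential Geom. 90 (2012).

[BLW] J. Baldwin, T. Lidman, C.-M. M. Wong, *Lagrangian cobordisms and Legendrian invariants in knot Floer homology*, arXiv:1907.09654.

[BS1] J. Baldwin, S. Sivek, *Invariants of Legendrian and transverse knots in monopole knot homology*, J. Symplectic Geom. 16 (2018).

[BS2] J. Baldwin, S. Sivek, *A contact invariant in sutured monopole homology*, Forum Math. Sigma 4 (2016).

[BS3] J. Baldwin, S. Sivek, *On the equivalence of contact invariants in sutured Floer homology theories*, Geom. Topol. 25 (2021); numbering as in arXiv:1601.04973.

[BVV] J. Baldwin, D. S. Vela-Vick, V. Vértesi, *On the equivalence of Legendrian and transverse invariants in knot Floer homology*, Geom. Topol. 17 (2013).

[CGHS] C. Cao, N. Gallup, K. Hayden, J. Sabloff, *Topologically distinct Lagrangian and symplectic fillings*, arXiv:1307.7998.

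[DG] G. Dimitroglou Rizell, R. Golovko, *Instability of Legendrian knottedness, and non-regular Lagrangian concordances of knots*.

[Ech] M. Echeverria, *Naturality of the contact invariant in monopole Floer homology under strong symplectic cobordisms*, Algebr. Geom. Topol. 20 (2020).

[EVZ] J. Etnyre, D. S. Vela-Vick, R. Zarev, *Sutured Floer homology and invariants of Legendrian and transverse knots*, Geom. Topol. 21 (2017).

[GJ] M. Golla, A. Juhász, *Functoriality of the EH class and the LOSS invariant under Lagrangian concordances*, Algebr. Geom. Topol. 19 (2019).

[Gu] R. Guadagni, *Non-decomposable cobordisms via Lagrangian moves*, arXiv:2609.35048.

[HKM] K. Honda, W. Kazez, G. Matić, *The contact invariant in sutured Floer homology*, Invent. Math. 176 (2009).

[JMZ] A. Juhász, M. Miller, I. Zemke, *Transverse invariants and exotic surfaces in the 4-ball*, Geom. Topol. 25 (2021).

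[Lev] A. Levine, *Non-surjective satellite operators and piecewise-linear concordance*, arXiv:1405.1125.

[LOT] R. Lipshitz, P. Ozsváth, D. Thurston, *Bordered Heegaard Floer homology*, Mem. Amer. Math. Soc. 254 (2018).

[LOSS] P. Lisca, P. Ozsváth, A. Stipsicz, Z. Szabó, *Heegaard Floer invariants of Legendrian knots in contact three-manifolds*, J. Eur. Math. Soc. 11 (2009).

[OSt] P. Ozsváth, A. Stipsicz, *Contact surgeries and the transverse invariant in knot Floer homology*, J. Inst. Math. Jussieu 9 (2010).

[OSz] P. Ozsváth, Z. Szabó, *Holomorphic disks and knot invariants*, Adv. Math. 186 (2004).

[Pet] I. Petkova, *Cables of thin knots and bordered Heegaard Floer homology*, Quantum Topol. 4 (2013).

[SV] A. Stipsicz, V. Vértesi, *On invariants for Legendrian knots*, Pacific J. Math. 239 (2009).

[TN] L. Tovstopyat-Nelip, *Quasipositive surfaces and decomposable Lagrangians*, arXiv:2006.14585.

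[V] D. S. Vela-Vick, *On the transverse invariant for bindings of open books*, J. Differential Geom. 88 (2011).
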